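# Quantum Local Privacy and Statistical Queries: A Separation and an Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Locally private learning is equivalent to learning from statistical queries, both for classical data and for quantum states that the users measure themselves. We determine whether this remains true when the users may send quantum messages. For quantum data it does not. Any $M$ pure states at constant pairwise distance can be identified under $\varepsilon$-local privacy by $O(\log M/\varepsilon^2)$ users, and this is optimal. For $m$-qubit stabilizer states, which are exponentially hard for statistical queries, the noninteractive sample complexity with $\ell$-qubit messages, $1\le\ell\le m$, is $\Theta(m^22^{m-\ell}/\varepsilon^2)$. For classical data the equivalence survives, even with entanglement and unrestricted quantum interaction. Both results rest on random private maps that preserve a Euclidean distance on average.

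## I. Introduction

In *local differential privacy* (LDP), each user randomizes their own datum before an untrusted referee sees it. The power of this model is well understood for classical data. Kasiviswanathan et al. [29] proved that, up to polynomial factors, it can learn exactly what can be learned from the *statistical queries* (SQ) of Kearns [30].

Arunachalam, Quek, and Smolin [10] asked for a quantum version of this theorem. Angrisani and Kashefi [7] gave one for users who apply a private *measurement* and report its outcome: such protocols are equivalent to quantum statistical queries (QSQ) [8]. The standard definition of quantum LDP [26], however, allows any private *channel*. The referee can then store the messages and measure them jointly, and the simulation in [7] no longer applies. To our knowledge, the following question has remained open.

> *Is local privacy still limited to statistical queries when the messages are quantum? Does the answer depend on whether the data are quantum?*

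We settle both parts. Quantum messages give an exponential advantage on quantum data. On classical data they can always be replaced by polynomially many statistical queries.

### A. Results and techniques

Table I lists our results. Throughout, $\varepsilon\in(0,1]$.

**Table I.** The first three rows give the number of users needed to identify an $m$-qubit stabilizer state.

| Data | Messages | This work | Previous work |
|---|---|---|---|
| Quantum | $\ell$ qubits, $1\le\ell\le m$, noninteractive | $\Theta(m^22^{m-\ell}/\varepsilon^2)$ | — |
| Quantum | Classical | $\Omega(2^m/\varepsilon^2)$, with any interaction | Equivalent to QSQ [7] |
| Quantum | Classical, $(\varepsilon,\delta)$-private | $O(m^2\log^2(1/\delta)/\varepsilon^2)$ | — |
| Classical | Quantum, interactive, entangled | Equivalent to SQ | Constant-factor gains with one-way messages [32], [36] |

We start with quantum data. A private channel must send *every* input to nearly the same state, up to a factor $e^\varepsilon$ in the operator order. We show that a random channel can do this while keeping the outputs of well-separated pure states at trace distance $\Omega(\varepsilon)$, in any dimension. A joint measurement then identifies one of $M$ such states from $O(\log M/\varepsilon^2)$ messages (Theorem 2). The channel does not depend on the family of states. It follows that all states prepared by polynomial-size circuits can be learned by polynomially many users (Corollary 3).

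Our lower bounds (Theorem 6) show that the quantum messages are essential. To learn stabilizer states with polynomially many users, some user must exchange $m-O(\log m)$ qubits, however much classical interaction is allowed. This concerns pure privacy. Under approximate privacy, classical messages suffice (Theorem 4).

We then consider classical data on a domain of size $k$. Any private quantum protocol with $n$ users can be simulated with $\mathrm{poly}(n,\log k)$ statistical queries (Theorem 10). For testing a simple null hypothesis against an arbitrary alternative, more is true: $O(n)$ noninteractive users suffice, with public coins and one classical bit each (Theorem 9). The proof associates a Hilbert space with the protocol and hashes that space to one bit.

All our results concern sample complexity. We do not claim that the channels, measurements, or simulations are computationally efficient.

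### B. Related prior work

Locally private measurements were introduced by Aaronson and Rothblum [2]. The work closest to ours is [7], which combines its equivalence with QSQ lower bounds (see [9]) to separate private from non-private measurements. Estimation rates for the related class of locally gentle measurements appear in [16].

For general private channels, [18], [26], [34] give contraction inequalities and sample complexity bounds. They focus on pairs of states, where the mechanism can be tailored to the pair. Further privacy–utility tradeoffs are studied in [33], and [14] shows that sufficiently private channels break entanglement. For classical data, [32], [36] exhibit constant-factor advantages of quantum mechanisms. Joseph et al. [28] show that classical interaction does not help in testing simple or convex hypotheses.

We use several known ideas.

- Compressing a domain at random, and controlling the resulting $\ell_2$ distance through second and fourth moments, is the approach of Acharya et al. [3], [5] to distributed testing.
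- Random channels with uniformly flat outputs go back to Hayden et al. [25]. The effect of random quantum compression on distances is studied in [24], and distributed state certification with short quantum messages in [19].
- The operators in Lemma 5 are Radon–Nikodym derivatives in the sense of [13].
- Section IV uses random hyperplane hashing [17], Levin's work investment strategy (see [21]), and the multiplicative weights argument of [20], [23].

### C. Organization

Section II defines the model. Section III treats quantum data, with protocols in Sections III-A and III-B and lower bounds in Section III-C. Section IV treats classical data. Two lemmas are proved in the appendices.

## II. The setup: quantum local privacy and inference tasks

### A. Notation

Logarithms are natural. We set $\eta=e^\varepsilon-1$ and $\kappa=\tanh(\varepsilon/2)$, so that
$$\eta^2\le3\varepsilon^2,\qquad \kappa\ge\varepsilon/3,\qquad (1+\kappa)/(1-\kappa)=e^\varepsilon .$$
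The operator, Frobenius, and trace norms are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_1$. We write $d_{\rm tr}$ for trace distance, $d_{\rm TV}$ for total variation distance, and $\mathrm{KL}$ for classical or quantum relative entropy. The fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ is multiplicative under tensor products and does not decrease under measurement.

Pure states are identified with their density matrices. A finite family of pure states on $\mathbb C^d$ is a *2-design* if its first two moments agree with those of the Haar measure. For a uniformly random member $\psi$ and traceless Hermitian $A$, this gives
$$\mathbb E_\psi\,(\operatorname{tr}A\psi)^2=\frac{\|A\|_F^2}{d(d+1)}\le\frac{\|A\|^2}{d+1}.\tag{1}$$

### B. Local differential privacy and protocols

A channel $\Phi$ is *$\varepsilon$-LDP* if $\Phi(\rho)\preceq e^\varepsilon\Phi(\sigma)$ for all states $\rho,\sigma$ [26]. Our protocols for quantum data use one such channel per user, except in Section III-B, where privacy is relaxed. Our lower bounds and simulations hold in the following broader model.

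Each of $n$ users holds one copy of an unknown state $\rho$. The users exchange finite-dimensional registers with the referee, in finitely many rounds, and all parties have quantum memory. The schedule is fixed, which loses no generality because dummy messages are allowed. Public coins, shared entanglement, and messages between users are all routed through the referee. We write $P_\rho$ for the law of the referee's output.

The behavior of user $i$ is described by a Choi operator $C_i(\rho)\succeq0$ on all the registers that the user sends or receives. It is linear in $\rho$. By the theory of quantum strategies [22], the referee is described by operators $\Gamma_o\succeq0$ such that, when user $i$ holds $\rho_i$,
$$\Pr[\text{output}=o]=\operatorname{tr}\big[\Gamma_o\,\big(C_1(\rho_1)\otimes\cdots\otimes C_n(\rho_n)\big)\big].\tag{2}$$

**Definition (Private protocols).** A protocol is *$\varepsilon$-LDP* if $C_i(\rho)\preceq e^\varepsilon C_i(\sigma)$ for all $i,\rho,\sigma$. It *uses $\ell$ qubits* if each user sends and receives at most $\ell$ qubits in total, all other registers being classical. It is *noninteractive* if each user receives at most a common classical seed and sends one message.

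The privacy condition says that an adversary interacting with user $i$ sees each event with probabilities that differ by a factor at most $e^\varepsilon$ between any two inputs. One direction follows from (2). For the other, an adversary who supplies halves of maximally entangled states ends up holding $C_i(\rho)$, up to normalization. For a user who only sends, the condition is the one for channels.

### C. Inference tasks

**State identification.** A family $\rho_1,\dots,\rho_M$ of states on $\mathbb C^d$ is *$\gamma$-separated* if $\|\rho_i-\rho_j\|_F\ge\gamma$ for $i\ne j$. A protocol *identifies* the family with error $\beta$ if $P_{\rho_j}(j)\ge1-\beta$ for every $j$. By default $\beta=1/3$.

The $m$-qubit stabilizer states have $d=2^m$ and $M=2^m\prod_{i=1}^m(2^i+1)=2^{\Theta(m^2)}$. Distinct ones have squared overlap at most $1/2$ [1], so the family is $1$-separated. It is also a 2-design [31].

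**Inference from classical data.** Here each user holds an independent sample from a distribution $p$ on $[k]$. This is the case $\rho=\operatorname{diag}(p)$, with users who begin by measuring in the standard basis. We write $P_p$ for the output law.

**Statistical queries.** A query of tolerance $\tau$ specifies $f:[k]\to[-1,1]$ and receives any number within $\tau$ of $\mathbb E_pf$. A quantum statistical query specifies a Hermitian $O$ with $\|O\|\le1$ and receives any number within $\tau$ of $\operatorname{tr}O\rho$.

## III. Locally private learning of quantum states

### A. Protocols with quantum messages

We need a channel whose outputs are all flat but still depend noticeably on the input. The next lemma provides one. Its proof is in Appendix A.

**Lemma 1 (Flat compression).** *There is an absolute constant $c_0>0$ with the following property. For all $2\le D\le d$, there is a finitely supported distribution over channels $\Psi_r$ from $\mathbb C^d$ to $\mathbb C^D$ such that:*

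*(i) $\Psi_r(\rho)\preceq 2I/D$ for every $r$ and every state $\rho$;*

*(ii) $\mathbb E_r\big[D\|\Psi_r(X)\|_F^2\big]\ge c_0\frac Dd\|X\|_F^2$ for every traceless Hermitian $X$.*

Property (i) holds for every seed $r$, so revealing the seed costs no privacy. Property (ii) holds only on average, which is enough because the users draw independent seeds.

**Algorithm 1** (Locally private state identification)

1. Each user draws $r$ from the distribution of Lemma 1.
2. The user sends $r$ and the state $\Phi_r(\rho)=(1-\kappa)I/D+\kappa\Psi_r(\rho)$. Denote the whole message by $\Phi(\rho)$.
3. The referee applies the pretty good measurement for the equiprobable states $\Phi(\rho_j)^{\otimes n}$, $j\in[M]$.

**Theorem 2.** *Algorithm 1 is $\varepsilon$-LDP. It identifies any $\gamma$-separated family of $M$ states with error $\beta$ using*
$$n=O\Big(\frac dD\cdot\frac{\log(M/\beta)}{\varepsilon^2\gamma^2}\Big)$$
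*users. For $D=d$, the bound does not depend on the dimension.*

*Proof.* By Lemma 1(i),
$$(1-\kappa)I/D\preceq\Phi_r(\rho)\preceq(1+\kappa)I/D$$
for all $r$ and $\rho$. This proves privacy.

Let $X=\rho_i-\rho_j$ with $i\neq j$, and fix $r$. Measure $\Phi_r(\rho_i)$ and $\Phi_r(\rho_j)$ in an eigenbasis of $\Psi_r(X)$. The outcome probabilities $a_y$ and $b_y$ are at most $2/D$, and $\sum_y(a_y-b_y)^2=\kappa^2\|\Psi_r(X)\|_F^2$. Hence
$$1-F\big(\Phi_r(\rho_i),\Phi_r(\rho_j)\big)\ge\frac12\sum_y\frac{(a_y-b_y)^2}{(\sqrt{a_y}+\sqrt{b_y})^2}\ge\frac{\kappa^2}{16}\,D\|\Psi_r(X)\|_F^2 .$$
The seed has the same law under both inputs, so the fidelity of the whole messages is the average of these fidelities. By Lemma 1(ii),
$$F\big(\Phi(\rho_i)^{\otimes n},\Phi(\rho_j)^{\otimes n}\big)\le\exp\Big(-\frac{c_0\kappa^2\gamma^2nD}{16d}\Big).\tag{3}$$

Barnum and Knill [12] show that the pretty good measurement for equiprobable states $\tau_1,\dots,\tau_M$ has average error at most $M^{-1}\sum_{i\ne j}F(\tau_i,\tau_j)$. The worst-case error is at most $M$ times the average. It is therefore at most $M^2$ times the right side of (3), which gives the claim. ∎

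The same channel handles families that are infinite or not separated. We use the hypothesis selection theorem of Bădescu and O'Donnell [11]. Given $M$ known states and an unknown state within trace distance $\xi$ of one of them, it finds one within distance $5\xi$ with probability $2/3$. It needs $\tilde O(\log^3M/\xi^2)$ copies, in any dimension.

**Corollary 3.** *Suppose the unknown state $\psi$ is pure and lies within trace distance $\alpha$ of one of $M$ known pure states. Then a noninteractive $\varepsilon$-LDP protocol with $\tilde O(\log^3M/(\varepsilon^2\alpha^2))$ users learns $\psi$ to trace distance $O(\alpha)$ with probability $2/3$. In particular, $\mathrm{poly}(G,\log m,1/\alpha,1/\varepsilon)$ users suffice for $m$-qubit states prepared by $G$ two-qubit gates.*

*Proof.* Take $D=d$. For pure states $\psi,\phi$ at trace distance $t>0$, write $X=\psi-\phi=t(\rho_+-\rho_-)$ with $\rho_\pm$ orthogonal pure states. Then $\|X\|_F^2=2t^2$, and $\|\Psi_r(X)\|\le2t/D$ by Lemma 1(i). Thus
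$$\mathbb E_r\|\Psi_r(X)\|_1\ge\frac{\mathbb E_r\big[D\|\Psi_r(X)\|_F^2\big]}{2t}\ge c_0t .$$
Together with contractivity of $\Psi_r$, this gives
$$c_0\kappa t/2\le d_{\rm tr}(\Phi(\psi),\Phi(\phi))\le\kappa t .$$
Apply hypothesis selection to the messages with $\xi=\kappa\alpha$. The selected state is within $10\alpha/c_0$ of $\psi$. For circuits, discretizing each gate to accuracy $\alpha/G$ gives $\log M=O(G\log(mG/\alpha))$. ∎

### B. Protocols with approximate privacy

A measurement is *$(\varepsilon,\delta)$-LDP* if $\Pr_\rho[S]\le e^\varepsilon\Pr_\sigma[S]+\delta$ for all states $\rho,\sigma$ and all sets $S$ of outcomes. For classical data and negligible $\delta$, this relaxation adds essentially no power to noninteractive protocols [15]. For quantum data it does, because it permits a diluted form of the random measurement used in [6], [27], [35].

**Theorem 4.** *For $\delta\in(0,1/2]$, there is an $(\varepsilon,\delta)$-LDP measurement whose outcomes identify any $\gamma$-separated family of $M$ states with error $\beta$, using $O\big(\log(M/\beta)\log^2(1/\delta)/(\varepsilon^2\gamma^2)\big)$ users.*

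*Proof.* Let $\theta=\varepsilon/(4\log(2/\delta))\le1/2$. With probability $\theta$, the user applies the uniform rank-one measurement and reports the resulting unit vector $v$. Otherwise the user reports a Haar-random vector. Relative to Haar measure, the report has density
$$h_\rho(v)=1-\theta+\theta d\langle v|\rho|v\rangle .$$

Put $y=\eta(1-\theta)/\theta\ge2\log(2/\delta)$. Since $h_\sigma\ge1-\theta$,
$$\Pr\nolimits_\rho[S]-e^\varepsilon\Pr\nolimits_\sigma[S]\le\theta\,\mathbb E_v\big(d\langle v|\rho|v\rangle-y\big)_+ .$$
The right side is convex in $\rho$, so we may take $\rho$ pure. Then $\Pr[d\langle v|\rho|v\rangle>x]=(1-x/d)_+^{d-1}\le e^{-x/2}$. The right side is therefore at most $2\theta e^{-y/2}\le\delta$.

The uniform measurement maps states $\rho,\sigma$ to densities at $L_1$ distance at least $\|\rho-\sigma\|_F/3$ [6]. So the reports for distinct members of the family are at total variation distance at least $\theta\gamma/6$. Maximum likelihood then succeeds with $O(\log(M/\beta)/(\theta\gamma)^2)$ reports. ∎

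### C. Lower bounds

Fix an $\varepsilon$-LDP protocol and a reference state $\sigma$. By privacy, the operators $C_i(\rho)$ have the same support for all $\rho$. Taking inverses on that support, define
$$\Delta_i(\rho)=C_i(\sigma)^{-1/2}\big(C_i(\rho)-C_i(\sigma)\big)C_i(\sigma)^{-1/2}.$$
This operator is affine in $\rho$ and vanishes at $\sigma$. Its spectrum lies in $[e^{-\varepsilon}-1,\eta]$, so $\|\Delta_i(\rho)\|\le\eta$.

The next lemma controls the whole protocol through these single-user operators, whatever the interaction. It is proved in Appendix B.

**Lemma 5.** *There are states $\omega_1,\dots,\omega_n$, depending only on the protocol and on $\sigma$, such that the following holds. Let $V(\rho)=\sum_i\operatorname{tr}[\omega_i\Delta_i(\rho)^2]$. Then for every state $\rho$:*

*(i) $d_{\rm TV}(P_\rho,P_\sigma)\le\sqrt{V(\rho)}+V(\rho)$;*

*(ii) $P_\rho(o)^2\le e^{3n\varepsilon^2}P_\sigma(o)$ for every output $o$.*

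**Theorem 6.** *Suppose an $\varepsilon$-LDP protocol with $n$ users identifies a family of $M$ states on $\mathbb C^d$.*

*(a) Then $n\ge\log(4M/9)/(3\varepsilon^2)$.*

*(b) If the family is a 2-design with $M\ge6$ and the protocol uses $\ell\ge0$ qubits, then $n\ge d/(54\cdot2^\ell\varepsilon^2)$.*

*(c) If, in addition to the assumptions of (b), the protocol is noninteractive, then $n\ge d\log M/(24\cdot2^\ell\varepsilon^2)$.*

*Proof.* (a) Fix any $\sigma$. Some index $j$ has $P_\sigma(j)\le1/M$, while $P_{\rho_j}(j)\ge2/3$. Apply Lemma 5(ii).

(b) Take $\sigma=I/d$, and let $\psi$ be uniform in the family. The operators $C_i(\rho)$, and hence the $\Delta_i(\rho)$, are block diagonal with respect to the classical registers. Each block has dimension at most $2^\ell$.

Fix unit vectors $a,b$ in one block. Since $\Delta_i$ is affine, there is a matrix $A$ with $\langle b|\Delta_i(\rho)|a\rangle=\operatorname{tr}A\rho$ for all states $\rho$. It is traceless because $\Delta_i(I/d)=0$. Write $A=A_1+\mathrm iA_2$ with $A_1,A_2$ traceless and Hermitian. Both have norm at most $\eta$, because $|\operatorname{tr}A\rho|\le\eta$ for every state. By (1),
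$$\mathbb E_\psi|\langle b|\Delta_i(\psi)|a\rangle|^2\le2\eta^2/(d+1).$$
Summing over an orthonormal basis $b$ of the block gives
$$\mathbb E_\psi\,\Delta_i(\psi)^2\preceq\frac{6\cdot2^\ell\varepsilon^2}{d}\,I .\tag{4}$$
Thus $\mathbb E_\psi V(\psi)\le v$, where $v=6n2^\ell\varepsilon^2/d$.

On the other hand, correctness gives $\mathbb E_\psi\, d_{\rm TV}(P_\psi,P_\sigma)\ge2/3-1/M\ge1/2$. Lemma 5(i) and Jensen's inequality yield $\sqrt v+v\ge1/2$. Hence $v\ge1/9$, which is the claim.

(c) Condition on the common seed. The message of user $i$ is then $\Phi_i(\psi)$ for an $\varepsilon$-LDP channel $\Phi_i$, and (4) holds with $C_i=\Phi_i$. The standard bound $\mathrm{KL}(\tau\|\tau')\le\operatorname{tr}[(\tau-\tau')^2\tau'^{-1}]$ gives
$$\mathrm{KL}\big(\Phi_i(\psi)\,\|\,\Phi_i(\sigma)\big)\le\operatorname{tr}\big[\Phi_i(\sigma)\Delta_i(\psi)^2\big].$$
By Holevo's bound, the mutual information between $\psi$ and the output, given the seed, is at most
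$$\sum_i\mathbb E_\psi\,\mathrm{KL}\big(\Phi_i(\psi)\,\|\,\Phi_i(\sigma)\big)\le v .$$
The seed is independent of $\psi$, so Fano's inequality gives $v\ge\frac23\log M-\log2\ge\frac14\log M$. ∎

Combining Theorems 2 and 6 gives the tradeoff in Table I.

**Corollary 7.** *For $1\le\ell\le m$, the noninteractive $\varepsilon$-LDP sample complexity of identifying $m$-qubit stabilizer states using $\ell$ qubits is $\Theta(m^22^{m-\ell}/\varepsilon^2)$. Interactive protocols need $\Omega\big((m^2+2^{m-\ell})/\varepsilon^2\big)$ users.*

A QSQ algorithm with $Q$ queries of tolerance $\tau$ can be run by $O(Q\log(2Q)/(\varepsilon\tau)^2)$ users, each reporting the outcome of a private measurement $\{(I\pm\kappa O)/2\}$. Theorem 6(b) with $\ell=0$ therefore forces $Q\log(2Q)/\tau^2=\Omega(2^m)$ for stabilizer states. With $m$-qubit messages, $O(m^2/\varepsilon^2)$ private users suffice. This is the exponential separation.

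## IV. Locally private inference from classical data

### A. A one-bit embedding

Lemma 5 says that a protocol can only tell $p$ from $q$ if they are far apart in a certain Euclidean seminorm. For classical data, one random bit detects this distance.

**Lemma 8.** *Fix an $\varepsilon$-LDP protocol with $n$ users and a distribution $q$ on $[k]$. There is a random function $f:[k]\to\{\pm1\}$ with the following property. Let $\zeta>0$ and $t_j=2^j\zeta/(48\eta\sqrt n)$. For every $p$ with $d_{\rm TV}(P_p,P_q)\ge\zeta$, there is a $j\ge1$ such that*
$$\Pr\nolimits_f\big[\,|\mathbb E_pf-\mathbb E_qf|>t_j\,\big]\ge2^{-3j/2}.$$
*Any such $j$ satisfies $t_j<2$.*

*Proof.* Apply Lemma 5 with reference $q$, and let $R=\eta\sqrt n$. For $x\in[k]$, define
$$\varphi(x)=\bigoplus_i\Delta_i(|x\rangle\langle x|)\,\omega_i^{1/2},$$
viewed as a real vector with the Frobenius norm. Then $|\varphi(x)|\le R$. Since each $\Delta_i$ is affine, $\mathbb E_q\varphi=0$ and $|\mathbb E_p\varphi|^2=V(p)$. Total variation distance is at most $1$, so Lemma 5(i) gives $|\mathbb E_p\varphi|\ge\zeta/2$.

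Append one coordinate to $\varphi(x)/R$ to obtain a unit vector $y_x$. Let $g$ be a standard Gaussian vector and set $f(x)=\operatorname{sign}\langle g,y_x\rangle$. Then $\mathbb E[f(x)g]=\sqrt{2/\pi}\,y_x$.

Let $Z=\mathbb E_pf-\mathbb E_qf$, and let $u$ be the unit vector in the direction $(\mathbb E_p\varphi,0)$. Hölder's inequality gives
$$\sqrt{2/\pi}\,\frac{|\mathbb E_p\varphi|}{R}=\mathbb E\big[Z\langle g,u\rangle\big]\le3^{1/4}\big(\mathbb E|Z|^{4/3}\big)^{3/4}.$$
Therefore $(\mathbb E|Z|^{4/3})^{3/4}\ge\zeta/(4R)=6t_1$.

If the conclusion failed for every $j\ge1$, we would have
$$\mathbb E|Z|^{4/3}\le t_1^{4/3}+\sum_{j\ge1}t_{j+1}^{4/3}2^{-3j/2}=t_1^{4/3}\sum_{j\ge0}2^{-j/6}<10\,t_1^{4/3}<(6t_1)^{4/3},$$
a contradiction. Finally, $t_j<2$ because $|Z|\le2$. ∎

### B. Public-coin protocols for testing

Let $\mathcal A$ be any set of distributions on $[k]$. A protocol *tests $q$ against $\mathcal A$* if it accepts $q$, and rejects each $p\in\mathcal A$, with probability at least $2/3$.

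Lemma 8 does not say which scale $j$ works, so we try them all. Large gaps may be rare, but they are cheap to detect.

**Algorithm 2** (One-bit test from a quantum protocol)

1. Take $f$ and $t_j$ from Lemma 8 with $\zeta=1/3$.
2. For each $j\ge1$ with $t_j<2$, draw $\lceil3\cdot2^{3j/2}\rceil$ independent copies of $f$ using public coins.
3. Assign $O(j/(\varepsilon t_j)^2)$ fresh users to each copy. A user holding $x$ reports $f(x)$ with probability $(1+\kappa)/2$, and $-f(x)$ otherwise.
4. Estimate $\mathbb E_pf$ by the mean report divided by $\kappa$. Reject if some estimate at some scale $j$ differs from $\mathbb E_qf$ by more than $t_j/2$.

**Theorem 9.** *If some $\varepsilon$-LDP quantum protocol with $n$ users tests $q$ against $\mathcal A$, then so does a classical noninteractive public-coin $\varepsilon$-LDP protocol with $O(n)$ users and one bit per user.*

*Proof.* Each report in Algorithm 2 is $\varepsilon$-LDP. By Hoeffding's inequality, the constant in Step 3 can be chosen so that each estimate at scale $j$ errs by more than $t_j/2$ with probability at most $2^{-3j}/100$. All estimates are then accurate except with probability
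$$\sum_{j\ge1}4\cdot2^{3j/2}\cdot2^{-3j}/100<0.03 .$$

When the estimates are accurate, $q$ is accepted. If $p\in\mathcal A$, then $d_{\rm TV}(P_p,P_q)\ge1/3$. At the scale given by Lemma 8, some copy of $f$ has gap above $t_j$ with probability at least $1-e^{-3}$. So $p$ is rejected with probability at least $0.9$.

The number of users is of order
$$\sum_{j\ge1}\frac{2^{3j/2}\,j}{\varepsilon^2t_j^2}=O\Big(\frac{\eta^2n}{\varepsilon^2}\sum_{j\ge1}j2^{-j/2}\Big)=O(n).\qquad∎$$

*Remark.* At distance $\alpha$, the noninteractive public-coin sample complexities of identity testing on $[k]$ and independence testing on $[k]^2$ are $\Theta(k/(\alpha\varepsilon)^2)$ and $\Theta(k^2/(\alpha\varepsilon)^2)$ [3], [4]. Both lower bounds use the uniform distribution as their only null hypothesis. By Theorem 9, these rates remain optimal with entanglement and quantum interaction.

### C. Simulation by statistical queries

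A general task comes with no reference distribution. We search for one on which the protocol behaves as it does on $p$.

**Theorem 10.** *Fix an $\varepsilon$-LDP quantum protocol with $n$ users on $[k]$, and let $\beta\in(0,1)$. There is a classical algorithm that makes $\mathrm{poly}(n,\log k,1/\beta)$ statistical queries of tolerance $\Omega(\beta/(\varepsilon\sqrt n))$ and, for every $p$, has an output law within total variation distance $\beta$ of $P_p$.*

*Proof.* Take $\zeta=\beta/2$ in Lemma 8 and let $t=t_1$. Set
$$H=\lfloor8\log k/t^2\rfloor+1,\qquad K=\lceil(4/t)^{3/2}\log(2H/\beta)\rceil .$$
Start with $q$ uniform. In each phase, draw $K$ independent functions from Lemma 8 for the current $q$, and query each with tolerance $t/4$.

- If every answer is within $3t/4$ of $\mathbb E_qf$, stop and output a sample from $P_q$. This needs no access to $p$.
- Otherwise some $f$ satisfies $\mathbb E_pf-\mathbb E_qf>t/2$, after a sign change that the answer reveals. Replace $q$ by $q'(x)\propto q(x)e^{tf(x)/2}$.

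By Hoeffding's lemma, an update gives
$$\mathrm{KL}(p\|q)-\mathrm{KL}(p\|q')=\tfrac t2\mathbb E_pf-\log\mathbb E_qe^{tf/2}\ge\tfrac t2(\mathbb E_pf-\mathbb E_qf)-\tfrac{t^2}8>\tfrac{t^2}8 .$$
Initially $\mathrm{KL}(p\|q)\le\log k$. So there are at most $H$ phases and at most $HK$ queries.

Suppose a phase begins with $d_{\rm TV}(P_p,P_q)\ge\beta/2$. The scale $j$ from Lemma 8 satisfies $2^j<4/t$. Each function therefore has gap above $t$ with probability at least $(t/4)^{3/2}$, and any such function forces an update. The phase stops with probability at most $\beta/(2H)$.

Hence, except with probability $\beta/2$, the final $q$ satisfies $d_{\rm TV}(P_p,P_q)<\beta/2$. The claim follows. ∎

Conversely, statistical queries can be answered by locally private users [29]. The two models are thus equivalent up to factors polynomial in $n$ and $\log k$. For example, parities on $m$ bits are exponentially hard for statistical queries [30]. Learning them from classical examples therefore takes $2^{\Omega(m)}$ locally private users, even with entanglement and quantum communication.

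## Appendix A: Proof of Lemma 1

Let $A_1,\dots,A_d$ be $D\times d$ matrices whose entries are independent centered complex Gaussians of variance $1/d$. Put $A_u=\sum_iu_iA_i$ for $u\in\mathbb C^d$, and define
$$S(X)=\sum_{i,j}X_{ij}A_iA_j^\dagger .$$
The map $S$ is completely positive, since $S(X)=W(X\otimes I)W^\dagger$ with $W=[A_1\ \cdots\ A_d]$. Also, $S(uu^\dagger)=A_uA_u^\dagger$.

**Flatness.** Let $\mathcal G$ be the event that $\|A_u\|\le10$ for all unit vectors $u$. For fixed unit vectors $u,x,y$, the variable $\langle x|A_u|y\rangle$ is a complex Gaussian of variance $1/d$. Its modulus exceeds $5$ with probability $e^{-25d}$.

Each of the three unit spheres has a $1/6$-net of size at most $13^{2d}$. The supremum of $|\langle x|A_u|y\rangle|$ is at most twice its maximum over these nets. So
$$\Pr[\mathcal G^c]\le13^{6d}e^{-25d}<10^{-3}.$$

On $\mathcal G$, define
$$\Psi(X)=\frac{S(X)}{100D}+\Big(\operatorname{tr}X-\frac{\operatorname{tr}S(X)}{100D}\Big)\frac ID .$$
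On this event $0\preceq S(\rho)\preceq100I$ for every state $\rho$, so the functional in parentheses takes values in $[0,1]$ on states. Thus $\Psi$ is a channel and $\Psi(\rho)\preceq2I/D$. Off $\mathcal G$, let $\Psi(X)=(\operatorname{tr}X)I/D$. Property (i) holds in both cases.

**Second moment.** Fix a traceless Hermitian $X$. On $\mathcal G$ we have $D\|\Psi(X)\|_F^2=10^{-4}Q$, where
$$Q=\frac1D\Big\|S(X)-\frac{\operatorname{tr}S(X)}DI\Big\|_F^2=\frac{\|S(X)\|_F^2}D-\frac{(\operatorname{tr}S(X))^2}{D^2}.$$

By unitary invariance, we may take $X=\operatorname{diag}(\lambda)$ with $\sum_i\lambda_i=0$. Then
$$S(X)=\sum_i\lambda_i(A_iA_i^\dagger-I)$$
is a sum of independent centered matrices. Every entry of $A_iA_i^\dagger$ has variance $1/d$, and its diagonal entries are independent. It follows that
$$\mathbb E\|S(X)\|_F^2=\frac{D^2}d\|X\|_F^2,\qquad \mathbb E(\operatorname{tr}S(X))^2=\frac Dd\|X\|_F^2 .$$
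Since $D\ge2$,
$$\mathbb EQ=\frac{D-1/D}{d}\|X\|_F^2\ge\frac{3D}{4d}\|X\|_F^2 .$$

**Fourth moment.** The variable $Q$ is a sum of squares of real polynomials of degree at most two in independent Gaussians. By Gaussian hypercontractivity, each such polynomial $h$ satisfies $\|h\|_{L_4}\le3\|h\|_{L_2}$. Minkowski's inequality then gives $(\mathbb EQ^2)^{1/2}\le9\,\mathbb EQ$. By Cauchy–Schwarz,
$$\mathbb E[Q\mathbf 1_{\mathcal G^c}]\le9\cdot10^{-3/2}\,\mathbb EQ\le\tfrac13\mathbb EQ .$$
Hence $\mathbb E[Q\mathbf 1_{\mathcal G}]\ge\frac D{2d}\|X\|_F^2$. This is property (ii) with $c_0=1/20000$.

**Finite support.** The quadratic form $X\mapsto D\|\Psi(X)\|_F^2$ is a bounded random element of a finite-dimensional space. Its mean is therefore a convex combination of finitely many of its values. Keeping the corresponding channels and weights preserves both (i) and (ii). ∎

## Appendix B: Proof of Lemma 5

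Let $C=\bigotimes_iC_i(\sigma)$, $\Omega_o=C^{1/2}\Gamma_oC^{1/2}$, and $\Omega=\sum_o\Omega_o$. By (2), $\operatorname{tr}\Omega_o=P_\sigma(o)$, so $\Omega$ is a state. Let $\omega_i$ be its marginal on the registers of user $i$.

Write $\Delta_i=\Delta_i(\rho)$ and $B=\bigotimes_i(I+\Delta_i)$. Then (2) becomes
$$P_\rho(o)=\operatorname{tr}[\Omega_oB].$$

The operators $\Delta_i$ act on different tensor factors, so they can be measured jointly in the state $\Omega$. Call the outcomes $\xi_1,\dots,\xi_n$, and put $L=\prod_i(1+\xi_i)$. Then $V(\rho)=\sum_i\mathbb E\xi_i^2$.

For $J\subseteq[n]$, give $\rho$ to the users in $J$ and $\sigma$ to the others. The output probabilities sum to one, so (2) gives $\mathbb E\prod_{i\in J}(1+\xi_i)=1$. By induction on $|J|$,
$$\mathbb E\prod_{i\in J}\xi_i=0\qquad\text{for every nonempty }J.\tag{5}$$
In particular, $\mathbb EL=1$ and $\mathbb E(\sum_i\xi_i)^2=V(\rho)$.

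**Part (i).** Since $|\operatorname{tr}[\Omega_o(B-I)]|\le\operatorname{tr}[\Omega_o|B-I|]$,
$$d_{\rm TV}(P_\rho,P_\sigma)\le\tfrac12\mathbb E|L-1|=\mathbb E(1-L)_+ .$$
We have $\log(1+z)\ge z-z^2$ for all $z\ge e^{-1}-1$, and every $\xi_i$ lies in this range. Therefore
$$1-L\le-\log L\le\Big|\sum_i\xi_i\Big|+\sum_i\xi_i^2 .$$
The right side is nonnegative, and its expectation is at most $\sqrt{V(\rho)}+V(\rho)$.

**Part (ii).** By Cauchy–Schwarz,
$$P_\rho(o)^2\le\operatorname{tr}[\Omega_o]\,\operatorname{tr}[\Omega_oB^2]\le P_\sigma(o)\,\mathbb EL^2 .$$
Each factor of $L^2$ satisfies $0\le(1+\xi_i)^2\le1+\eta^2+2\xi_i$. Expanding the product and using (5),
$$\mathbb EL^2\le\mathbb E\prod_i(1+\eta^2+2\xi_i)=(1+\eta^2)^n\le e^{3n\varepsilon^2}.\qquad∎$$

## References

[1] S. Aaronson and D. Gottesman, "Improved simulation of stabilizer circuits," *Phys. Rev. A*, 2004.

[2] S. Aaronson and G. N. Rothblum, "Gentle measurement of quantum states and differential privacy," *STOC*, 2019.

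[3] J. Acharya, C. L. Canonne, C. Freitag, Z. Sun, and H. Tyagi, "Inference under information constraints III: Local privacy constraints," *IEEE J. Sel. Areas Inf. Theory*, 2021.

[4] J. Acharya, C. L. Canonne, and H. Tyagi, "Inference under information constraints I: Lower bounds from chi-square contraction," *IEEE Trans. Inf. Theory*, 2020.

[5] J. Acharya, C. L. Canonne, and H. Tyagi, "Inference under information constraints II: Communication constraints and shared randomness," *IEEE Trans. Inf. Theory*, 2020.

[6] A. Ambainis and J. Emerson, "Quantum t-designs: t-wise independence in the quantum world," *CCC*, 2007.

[7] A. Angrisani and E. Kashefi, "Quantum local differential privacy and quantum statistical query model," arXiv:2203.03591.

[8] S. Arunachalam, A. B. Grilo, and H. Yuen, "Quantum statistical query learning," arXiv:2002.08240.

[9] S. Arunachalam, V. Havlíček, and L. Schatzki, "On the role of entanglement and statistics in learning," *NeurIPS*, 2023.

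[10] S. Arunachalam, Y. Quek, and J. Smolin, "Private learning implies quantum stability," *NeurIPS*, 2021.

[11] C. Bădescu and R. O'Donnell, "Improved quantum data analysis," *STOC*, 2021.

[12] H. Barnum and E. Knill, "Reversing quantum dynamics with near-optimal quantum and classical fidelity," *J. Math. Phys.*, 2002.

[13] V. P. Belavkin and P. Staszewski, "A Radon–Nikodym theorem for completely positive maps," *Rep. Math. Phys.*, 1986.

[14] S. Bhalerao, T. Nuradha, and F. Leditzky, "High quantum local differential privacy breaks entanglement," arXiv:2609.13418.

[15] M. Bun, J. Nelson, and U. Stemmer, "Heavy hitters and the structure of local privacy," *PODS*, 2018.

[16] C. Butucea, J. Johannes, and H. Stein, "Optimal estimation of high-dimensional quantum states using locally gentle measurements," arXiv:2607.24491.

[17] M. Charikar, "Similarity estimation techniques from rounding algorithms," *STOC*, 2002.

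[18] H.-C. Cheng, C. Hirche, and C. Rouzé, "Sample complexity of locally differentially private quantum hypothesis testing," arXiv:2406.18658.

[19] M. Doosti, R. Sweke, and C. Wadhwa, "Distributed quantum property testing with communication constraints," arXiv:2604.05962.

[20] V. Feldman, "A general characterization of the statistical query complexity," *COLT*, 2017.

[21] O. Goldreich, *Introduction to Property Testing*. Cambridge University Press, 2017.

[22] G. Gutoski and J. Watrous, "Toward a general theory of quantum games," *STOC*, 2007.

[23] M. Hardt and G. N. Rothblum, "A multiplicative weights mechanism for privacy-preserving data analysis," *FOCS*, 2010.

[24] A. W. Harrow, A. Montanaro, and A. J. Short, "Limitations on quantum dimensionality reduction," *ICALP*, 2011.

[25] P. Hayden, D. Leung, P. W. Shor, and A. Winter, "Randomizing quantum states: Constructions and applications," *Commun. Math. Phys.*, 2004.

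[26] C. Hirche, C. Rouzé, and D. Stilck França, "Quantum differential privacy: An information theory perspective," *IEEE Trans. Inf. Theory*, 2023.

[27] H.-Y. Huang, R. Kueng, and J. Preskill, "Predicting many properties of a quantum system from very few measurements," *Nature Physics*, 2020.

[28] M. Joseph, J. Mao, S. Neel, and A. Roth, "The role of interactivity in local differential privacy," *FOCS*, 2019.

[29] S. P. Kasiviswanathan, H. K. Lee, K. Nissim, S. Raskhodnikova, and A. Smith, "What can we learn privately?" *SIAM J. Comput.*, 2011.

[30] M. Kearns, "Efficient noise-tolerant learning from statistical queries," *J. ACM*, 1998.

[31] R. Kueng and D. Gross, "Qubit stabilizer states are complex projective 3-designs," arXiv:1510.02767.

[32] S.-H. Nam, H.-Y. Park, S.-H. Lee, and J. Bae, "Quantum advantage in locally differentially private hypothesis testing," arXiv:2501.10152.

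[33] T. Nuradha, S. Bhalerao, and F. Leditzky, "Privacy-utility tradeoffs with quantum local differential privacy," arXiv:2602.10510.

[34] T. Nuradha and M. M. Wilde, "Contraction of private quantum channels and private quantum hypothesis testing," arXiv:2406.18651.

[35] P. Sen, "Random measurement bases, quantum state distinction and applications to the hidden subgroup problem," *CCC*, 2006.

[36] Y. Yoshida, "Optimal quantum locally differentially private mechanisms in the high-privacy regime," arXiv:2605.27278.
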